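\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Kap}{Kap}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Kapranov rank over different fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the Kapranov rank of a tropical matrix over an infinite field $F$ can be when its Kapranov rank over another infinite field $k$ is at most $m\ge 3$. The answer is $(m-2)e+2$, where $e\le\infty$ is the least number such that every system of Diophantine equations solvable in $k$ is solvable in an extension of $F$ of degree at most $e$. Thus the Kapranov rank in one characteristic is never bounded in terms of that in another. Also, for every $d\ge3$ some $(0,1)$-matrix has real Kapranov rank $3$ and rational Kapranov rank $d$, which answers a question of Shitov. The main tool is a Hales--Jewett theorem for polynomial identities.
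\end{abstract}

\maketitle

\section{Introduction}

Matrices over the tropical semiring enter algebraic geometry as the orders of vanishing of matrices of power series. Develin, Santos, and Sturmfels \cite{DSS} compared three ranks for them. The tropical rank and the Barvinok rank are defined within the semiring. The Kapranov rank lies between these two and requires the choice of a field. In this paper we determine how much that choice matters.

For a field $F$, let $K_F$ be the field of series $\sum c_at^a$ with coefficients in $F$ and real exponents, having finitely many nonzero terms below any given exponent. The degree of a nonzero series is its least exponent. Our tropical matrices have real entries.

\begin{definition}
A \emph{lift} of a tropical matrix $M=(m_{ij})$ over $F$ is a matrix over $K_F$ whose $(i,j)$ entry has degree $m_{ij}$. The \emph{Kapranov rank} $\Kap_F(M)$ is the least rank of a lift.
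\end{definition}

\begin{definition}
The \emph{minimum rank} $\mr_F(M)$ of a $(0,1)$-matrix $M$ is the least rank of a matrix over $F$ which vanishes exactly where $M$ has a $1$.
\end{definition}

The following is essentially Proposition 1 of Kim and Roush \cite{KR}.

\begin{proposition}\label{pattern}
For a $(0,1)$-matrix $M$ we have $\mr_F(M)\le\Kap_F(M)$. Equality holds if $F$ is infinite and every column of $M$ contains a $0$.
\end{proposition}

\begin{proof}
Taking constant terms in a lift does not increase its rank. Conversely, let a product $BC$ over $F$, of inner dimension $\mr_F(M)$, have the required zeros. The columns of $C$ are nonzero, so there is a matrix $B'$ such that $B'C$ has no zero entry. Then $(B+tB')C$ is a lift.
\end{proof}

This proof also applies if arbitrary well-ordered sets of exponents are allowed. Hence none of our examples or lower bounds depends on the convention for series.

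Kim and Roush proved that Kapranov rank is not bounded in terms of tropical rank, and that the condition $\Kap_F(M)\le3$ can express arbitrary Diophantine equations. They ended by asking whether the $(0,1)$ incidence matrices of projective planes over finite fields have unbounded complex Kapranov rank. Their purpose was to learn whether Kapranov ranks over different fields are mutually bounded. The problem is taken up again in \cite{GS,JK}. Shitov \cite[Question 2]{Sh}, following \cite[Section 8, Question 5]{DSS}, asked which rational Kapranov ranks $d$ occur in real Kapranov rank $3$, and recorded that every case $d\ge5$ was open. (The names of the two fields are interchanged in his statement.)

The usual way to separate two fields is to take a matroid representable over only one of them \cite{DSS,BFHRS,KB,DG}. This excludes a realization in the rank of the matroid, but gives no control once an extra dimension is available. An unbounded separation in one direction follows from known analytic results. The sign-rank bounds of \cite{For,AMY} imply that large finite planes have large minimum rank in characteristic zero, as we explain in Corollary \ref{planes}; see also \cite[Theorem 7.5]{Wa}. Those bounds do not apply over a field of positive characteristic, and they do not distinguish $\mathbb Q$ from $\mathbb R$.

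\begin{definition}
A \emph{system} is a finite set $S$ of polynomial equations with integer coefficients. Let $e_S(F)$ be the least degree of a finite extension of $F$ in which $S$ has a solution, or $\infty$ if there is none. For two fields $k,F$ put
$$e(k,F)=\sup\{e_S(F): S\text{ has a solution in }k\}.$$
\end{definition}

\begin{theorem}\label{main}
For all infinite fields $k,F$ and every $m\ge3$,
$$\sup\{\Kap_F(M):\Kap_k(M)\le m\}=(m-2)\,e(k,F)+2 .$$
The supremum is the same if $M$ is restricted to $(0,1)$-matrices.
\end{theorem}

So either $\Kap_F$ is bounded by a linear function of $\Kap_k$, or it is already unbounded on the $(0,1)$-matrices with $\Kap_k\le3$. The second alternative holds whenever the characteristics differ, as one of the equations $p=0$, $px=1$ shows. It also holds for $k=\mathbb R$ and $F=\mathbb Q$. On the other hand $e(\mathbb C,\mathbb R)=2$, so the largest real Kapranov rank in complex Kapranov rank $m$ is $2m-2$. For a number field $k$ we have $e(k,\mathbb Q)=[k:\mathbb Q]$. By Proposition \ref{pattern}, the theorem also holds for the minimum rank of zero patterns.

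The main work is the lower bound. We must recover the arithmetic of $k$ from a realization of a configuration over $k$ in a space of much larger dimension over $F$, where the classical constructions of sums and products force nothing locally. In Section 2 we prove a Ramsey theorem which lets us collapse a configuration of hyperplanes onto one hyperplane while keeping its polynomial identities. In Section 3 this yields a linear functional equation, whose additive solutions form a finite-dimensional vector space over $F$ on which $k$ acts. Section 4 gives the upper bound and the consequences.

\section{Polynomial identities on combinatorial lines}

Let $W$ be a nonempty finite alphabet and $*$ a further symbol. A \emph{template} of length $n$ is an element $\omega$ of $(W\cup\{*\})^n$. It is a \emph{line} if it contains $*$, and a \emph{word} otherwise. We write $\omega[u]$ for the result of replacing every $*$ by $u$.

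An \emph{$r$-parameter word} is a string $\theta$ over $W\cup\{y_1,\dots,y_r\}$ in which all the $y_i$ occur, with first occurrences in the order $y_1,\dots,y_r$. For a string $\eta$ of length $r$, let $\theta(\eta)$ be the result of replacing each $y_i$ by $\eta_i$. We use the theorem of Graham and Rothschild.

\begin{theorem}[\cite{GR}]\label{gr}
Given $W$, integers $r\le N$ and a finite number of colors, there is $n$ with the following property. For every coloring of the $r$-parameter words of length $n$ there is an $N$-parameter word $\theta$ of length $n$ such that all $\theta(\eta)$, with $\eta$ an $r$-parameter word of length $N$, have the same color.
\end{theorem}

For $u\in W$, call a function on templates \emph{$u$-blind} if its value at $\omega$ depends only on $\omega[u]$. The next proof removes one kind of blind function at a time. It is modeled on arguments about multiparty protocols, where Ramsey theory \cite{CFL} and repeated use of the Cauchy--Schwarz inequality \cite{BNS} are standard. Here exterior products take the place of that inequality.

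\begin{lemma}\label{blind}
For $J\subseteq W$ and $R\ge1$ there is $n=n(J,R)$ with the following property. Let $b_1,\dots,b_R$ be vectors in a vector space over any field $F$. For templates of length $n$ let
$$f(\omega)=\sum_{i=1}^R\Bigl(\prod_{u\in J}a_{iu}(\omega)\Bigr)b_i,$$
where each $a_{iu}$ is a $u$-blind function with values in $F$. If $f$ vanishes at every line, then it vanishes at some word.
\end{lemma}

\begin{proof}
The property passes to greater lengths, by fixing the extra letters. We use induction on $|J|$. If $J$ is empty then $f$ is constant, and $n=1$ will do. Otherwise choose $\beta\in J$, and put $J'=J\setminus\{\beta\}$ and $N=R+n(J',R^{R+1})$. Suppose that $f$ vanishes at every line and at no word. Define
$$G(\omega)=\Bigl(\prod_{u\in J'}a_{iu}(\omega)\Bigr)_{i=1}^R\in F^R .$$
Call an $r$-parameter word $\eta$ \emph{independent} if the $r$ vectors
$$G\bigl(\eta(\beta^j{*}^{r-j})\bigr),\qquad 0\le j<r,$$
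are linearly independent. Here exponents denote repetition of a symbol.

Substitution into a parameter word takes words to words and lines to lines, and it preserves blindness. Take $n$ large enough to apply Theorem \ref{gr} successively for $r=1,\dots,R+1$, coloring by independence. After these substitutions we may assume that the length is $N$, and that for each such $r$ either all $r$-parameter words are independent or none is. All $0$-parameter words are independent, and no $(R+1)$-parameter word is. So for some $r$ with $0\le r\le R$, every $r$-parameter word is independent and no $(r+1)$-parameter word is.

Put $\pi_j=\beta^j{*}^{r-j}$ for $0\le j\le r$. For templates $\omega$ of length $N-r$ define, using concatenation,
$$f'(\omega)=G(\pi_0\omega)\wedge G(\pi_1\omega)\wedge\dots\wedge G(\pi_r\omega).$$
If $\omega$ is a line, then $y_1\cdots y_r\,\omega[y_{r+1}]$ is an $(r+1)$-parameter word. It is not independent, so $f'(\omega)=0$.

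If $\omega$ is a word, then $y_1\cdots y_r\,\omega$ is an $r$-parameter word, so the vectors $G(\pi_j\omega)$ with $j<r$ are linearly independent. By $\beta$-blindness, $c_i=a_{i\beta}(\pi_j\omega)$ does not depend on $j$. The linear map $(x_i)\mapsto\sum x_ic_ib_i$ therefore takes $G(\pi_j\omega)$ to $f(\pi_j\omega)$ for every $j$. This value is zero for $j<r$ and nonzero for $j=r$. Thus $G(\pi_r\omega)$ is outside the span of the other vectors, and $f'(\omega)\ne0$.

Expanding in the standard basis of $F^R$ expresses $f'$ in the form of the lemma, with the set $J'$ and at most $R^{R+1}$ terms. This contradicts the choice of $N$.
\end{proof}

\begin{theorem}\label{hj}
Given $W$ and positive integers $\nu,\delta,c$, there is $n$ with the following property. Let $F$ be any field, let $g:W^n\to F^\nu$ be any map, and let $W^n$ be colored with $c$ colors. Then there is a word $z$ such that the following holds for every polynomial $P$ of degree at most $\delta$ on $(F^\nu)^W$. If
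$$P\bigl((g(\omega[u]))_{u\in W}\bigr)=0$$
for every line $\omega$ whose words $\omega[u]$ all have the color of $z$, then
$$P\bigl((g(z))_{u\in W}\bigr)=0 .$$
\end{theorem}

\begin{proof}
Let $A(z)$ be the vector listing the values at $z$ of all products of the indicator of a color class with a monomial of degree at most $\delta$ in the coordinates of $g$. Its length $L$ depends only on $\nu,\delta,c$. Let $f(\omega)$ be the class of $\bigotimes_{u\in W}A(\omega[u])$ modulo the span of all such tensors that come from lines. The coordinates of $A(\omega[u])$ are $u$-blind, so Lemma \ref{blind} applies with $J=W$ and $R=L^{|W|}$.

We obtain a word $z$ such that $\bigotimes_uA(z)$ is a linear combination of tensors coming from lines. Multiply $P$ by the product, over $u\in W$, of the indicators that $\omega[u]$ has the color of $z$. The result is a linear function of $\bigotimes_uA(\omega[u])$ which vanishes on all lines. Hence it vanishes at $z$, where the indicators equal $1$.
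\end{proof}

The case $P=1$ is the Hales--Jewett theorem \cite{HJ}. It matters below that the conclusion holds at an actual value $g(z)$, with no passage to a completion or an algebraic extension of $F$.

\section{Kapranov rank of matrices related to affine spaces}

Fix an infinite field $k$ and an integer $s\ge1$. Let $H$ be the $k$-vector space of affine functions $k^s\to k$. It contains the constant functions $0$ and $1$. Let $I_s(k)$ be the infinite $(0,1)$-matrix with rows $(x,y)\in k^s\times k$ and columns $u\in H$, whose entry is $1$ exactly when $y=u(x)$. The matrix $(y-u(x))$ shows that every finite submatrix has minimum rank at most $s+2$ over $k$.

\begin{definition}
Let $X\subseteq k^s$, $U\subseteq H$ and $v:X\to F^r$. A \emph{flex} of $v$ on $U$ is a map $\xi:U\to F^r$ such that
\begin{equation}\label{flex}
v(x)\cdot\xi(u)=v(x)\cdot\xi(u')\quad\text{whenever }x\in X,\ u,u'\in U,\ u(x)=u'(x).
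\end{equation}
It is \emph{trivial} if $v(x)\cdot\xi(u)$ is independent of $u$ for every $x\in X$.

We call $v$ \emph{$U$-flexible} if, for every nonempty finite $X'\subseteq X$ and every finite $U'$ with $\{0,1\}\subseteq U'\subseteq U$, the restriction of $v$ to $X'$ has a nontrivial flex on $U'$. \emph{Flexible} means $H$-flexible.
\end{definition}

Each $\xi(u)$ enters only as a linear functional on the span of $v(X)$. So flexibility is unchanged if $F^r$ is replaced by a subspace containing $v(X)$, with any choice of basis.

\begin{lemma}\label{collapse}
Let $X\subseteq k^s$ be finite and nonempty, let $U\subseteq H$ be finite with $0,1\in U$, and let $d\ge1$. There is a finite submatrix $M$ of $I_s(k)$ such that, for every field $F$ with $\mr_F(M)\le d$, there is a $U$-flexible map $X\to F^{d-1}$.
\end{lemma}

\begin{proof}
Take $n$ from Theorem \ref{hj} for the alphabet $U$ and
$$\nu=d|X|,\qquad \delta=d|U|,\qquad c=(d+1)^{2^{|X|}}.$$
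Since $k$ is infinite, there are $\tau_1,\dots,\tau_n\in k$ of which no nonempty subfamily has sum zero. For $z\in U^n$ put $\hat z=\sum\tau_jz_j\in H$. For every line $\omega$ there are then $h\in H$ and $\tau\in k\setminus\{0\}$ with
\begin{equation}\label{copy}
\widehat{\omega[u]}=h+\tau u\qquad(u\in U).
\end{equation}
Let $M$ have the columns $\hat z$ and the rows $(x,\hat z(x))$, for $z\in U^n$ and $x\in X$.

If $\mr_F(M)\le d$, we can attach vectors $a(x,y)$ and $w(h)$ in $F^d$ to the rows and columns so that $a(x,y)\cdot w(h)=0$ exactly when $y=h(x)$. No $w(h)$ is zero, because $M$ has two different rows with the same $x$. Put $g_x(z)=a(x,\hat z(x))$ and $g=(g_x)_{x\in X}$. Color $z$ by the function
$$X'\longmapsto\dim\Span\{g_x(z):x\in X'\}\qquad(X'\subseteq X).$$
Now let $z$ be the word given by Theorem \ref{hj}, and put $v(x)=g_x(z)$. These vectors lie in the hyperplane annihilated by $w(\hat z)$. It remains to show that $v$ is $U$-flexible.

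Fix $X'$ and $U'$ as in the definition, and let $r=\dim\Span v(X')$. For a family $b=(b_{xu})$ of vectors in $F^d$, let $\Sigma(b)$ be the space of maps $\xi:U'\to F^d$ such that
$$b_{xu}\cdot\xi(u)=b_{xu'}\cdot\xi(u')\quad\text{whenever }x\in X',\ u,u'\in U',\ u(x)=u'(x).$$

First take $b_{xu}=g_x(\omega[u])$, where $\omega$ is a line whose words have the color of $z$. By \eqref{copy}, $u(x)=u'(x)$ implies $b_{xu}=b_{xu'}$. So $\Sigma(b)$ contains the $d$-dimensional space of constant maps. It also contains $\prod_{u\in U'}N_u$, where $N_u$ is the annihilator of $\{b_{xu}:x\in X'\}$. By the coloring, each $N_u$ has dimension $d-r$. The intersection of these two subspaces of $\Sigma(b)$ is isomorphic to $\bigcap_uN_u$.

With $h$ as in \eqref{copy}, the vector $w(h)$ belongs to $N_0$. It does not belong to $N_1$, since $h(x)+\tau\ne h(x)$. Hence $\dim\bigcap_uN_u\le d-r-1$, and
\begin{equation}\label{excess}
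\dim\Sigma(b)\ge|U'|(d-r)+r+1 .
\end{equation}

Condition \eqref{excess} says that all minors of a certain order of the defining linear system vanish. These minors are polynomials in $b$ of degree at most $d|U|$. By the choice of $z$, \eqref{excess} therefore holds also for $b_{xu}=v(x)$. In that case $\Sigma(b)$ is the space of flexes of $v|_{X'}$ on $U'$. The trivial flexes form a subspace of dimension
$$d+(|U'|-1)(d-r)=|U'|(d-r)+r,$$
so there is a nontrivial one.
\end{proof}

Let $\Gamma$ be the group of maps $(x_i)\mapsto(a_ix_i+b_i)$ of $k^s$, with all $a_i\ne0$. For a finite set $T\subseteq k$ containing $0$ and $1$, call a map $v:k^s\to F^\rho$ \emph{$T$-spanning} if $v(\gamma T^s)$ spans $F^\rho$ for every $\gamma\in\Gamma$.

\begin{lemma}\label{limit}
Let $\Phi$ be a first-order sentence in the language of rings. Suppose that every finite submatrix of $I_s(k)$ has minimum rank at most $d$ over some field satisfying $\Phi$. Then there are a field $F$ satisfying $\Phi$, an integer $\rho$ with $1\le\rho\le d-1$, and a flexible map $v:k^s\to F^\rho$ which is $T$-spanning for some $T$.
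\end{lemma}

\begin{proof}
For fixed finite $X'$ and $U'$, the existence of a nontrivial flex is a first-order condition on the coordinates of the vectors $v(x)$, $x\in X'$. By Lemma \ref{collapse}, any finite number of these conditions can be met in dimension $d-1$ over a field satisfying $\Phi$. The compactness theorem gives a field $F_0$ satisfying $\Phi$ and a flexible map $v_0:k^s\to F_0^{d-1}$.

For finite $T\subseteq k$ containing $0,1$, let
$$\rho(T)=\min_{\gamma\in\Gamma}\dim\Span v_0(\gamma T^s).$$
This is nondecreasing in $T$ and at most $d-1$. It is positive by flexibility. Fix $T$ for which it takes its greatest value $\rho$.

Given a finite $T'\supseteq T$, choose $\gamma'\in\Gamma$ such that $v_0(\gamma'(T')^s)$ spans a space of dimension $\rho(T')=\rho$. Identify this space with $F_0^\rho$, and let $v'$ be the restriction of $v_0\circ\gamma'$ to $(T')^s$. It is flexible, because composition with $\gamma'$ permutes $H$ and fixes $0$ and $1$. By the definition of $\rho(T)$, the set $v'(\gamma T^s)$ spans $F_0^\rho$ whenever $\gamma T^s\subseteq(T')^s$.

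Since $T'$ is arbitrary, any finite number of the conditions for a map into $\rho$-space to be flexible and $T$-spanning can be met over $F_0$. A second application of compactness finishes the proof.
\end{proof}

\begin{proposition}\label{field}
Let $\rho\ge1$, and let $v:k^s\to F^\rho$ be flexible and $T$-spanning. Then $k$ embeds in an extension of $F$ of finite degree $e$, where $se\le\rho-1$.
\end{proposition}

\begin{proof}
Let $\mathcal L(U)$ be the $F$-vector space of flexes of $v$ on $U$, with $X=k^s$.

\emph{Step 1. The space $\mathcal L(H)$ is finite-dimensional and contains a nonconstant map.}
If $U$ is finite, the linear equations \eqref{flex} have finitely many unknowns, so they follow from those for a finite set of points $x$. Hence $\mathcal L(U)$ contains a nonconstant map whenever $U$ is finite and contains $0,1$.

Let $U_0$ consist of the constant functions with values in $T+\dots+T$ ($s$ summands), together with the functions $x_1-c$ for $c\in T$. We claim that for each $u\in H$ there is $\gamma\in\Gamma$ such that, at every point of $\gamma T^s$, the function $u$ agrees with some member of $U_0$.

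If $u=b+\sum a_ix_i$ is not constant, choose a zero $c$ of $u$. Put $\gamma(y)_i=c_i+y_i/a_i$ when $a_i\ne0$, and $\gamma(y)_i=c_i+y_i$ otherwise. For $y\in T^s$ we get $u(\gamma y)=\sum_{a_i\ne0}y_i\in T+\dots+T$. If $u=b$ is constant, put $\gamma(y)=(b+y_1,y_2,\dots,y_s)$. Then $u$ agrees with $x_1-y_1$ at $\gamma y$. This proves the claim.

Since $v$ is $T$-spanning, it follows that a flex on any $U\supseteq U_0$ which vanishes on $U_0$ is zero. Thus $\mathcal L(H)$ embeds in the finite-dimensional space $\mathcal L(U_0)$. Choose a finite $U_1\supseteq U_0$ with $\dim\mathcal L(U_1)$ least. For every finite $U\supseteq U_1$ the restriction $\mathcal L(U)\to\mathcal L(U_1)$ is injective, and hence bijective. So a nonconstant flex on $U_1$ has compatible extensions to all these sets, and it extends to $H$.

\emph{Step 2. There is a nonzero additive flex on $H$.}
We use the classical method of repeated differences for functional equations. The space $\mathcal L(H)$ is closed under the commuting operators
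$$(\Delta_h\xi)(u)=\xi(u+h)-\xi(u),\qquad h\in H .$$
We claim that $\Delta_{h_1}\cdots\Delta_{h_\rho}\xi=0$ for all $h_1,\dots,h_\rho\in H$ and $\xi\in\mathcal L(H)$.

Fix $x\in k^s$. Some translate of $T^s$ misses $x$, so there are points $x^1,\dots,x^\rho$ different from $x$ whose images under $v$ form a basis. Choose $h'_j\in H$ with $h_j'(x)=h_j(x)$ and $h'_j(x^j)=0$, and put $\zeta=\Delta_{h'_1}\cdots\Delta_{h'_\rho}\xi$. By \eqref{flex}, the operator $\Delta_{h'_j}$ kills the function $v(x^j)\cdot\xi$. So $v(x^j)\cdot\zeta=0$ for all $j$, and $\zeta=0$. Since $v(x)\cdot\xi(u)$ depends only on $u(x)$, we have
$$v(x)\cdot\Delta_{h_1}\cdots\Delta_{h_\rho}\xi=v(x)\cdot\zeta=0 .$$
As $x$ was arbitrary, the claim follows.

Start with a nonconstant flex, and apply a longest sequence of difference operators that leaves it nonconstant. The result $\xi$ has all its first differences constant. Then $\xi-\xi(0)$ is a nonzero additive flex.

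\emph{Step 3. Construction of the extension.}
Let $\mathcal A\ne0$ be the finite-dimensional space of additive flexes on $H$. For $\tau\in k$ define $(\tau\xi)(u)=\xi(\tau u)$. By additivity this is a unital ring homomorphism $k\to\operatorname{End}_F(\mathcal A)$. Its image generates a finite-dimensional commutative $F$-algebra $B$. A minimal nonzero $B$-submodule of $\mathcal A$ is a one-dimensional vector space $E\xi$ over a quotient field $E=B/\mathfrak m$ of $B$. The field $E$ is finite over $F$ and is generated over $F$ by the image of $k$. We identify $k$ with that image.

Fix a nonzero $F$-linear map $\lambda:E\to F$. Every $F$-linear functional on $E$ has the form $\alpha\mapsto\lambda(\varphi\alpha)$ for a unique $\varphi\in E$. Let $u_0=1$, and let $u_1,\dots,u_s\in H$ be the coordinate functions. Define $F$-linear maps $\varphi_0,\dots,\varphi_s:F^\rho\to E$ by
$$\lambda(\varphi_i(w)\alpha)=w\cdot(\alpha\xi)(u_i)\qquad(w\in F^\rho,\ \alpha\in E).$$
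At a point $x\in k^s$, the function $u_i$ agrees with the constant function $x_iu_0$. Applying \eqref{flex} to $\alpha\xi$ gives
$$v(x)\cdot(\alpha\xi)(u_i)=v(x)\cdot(\alpha\xi)(x_iu_0)=v(x)\cdot(x_i\alpha\xi)(u_0).$$
Since this holds for all $\alpha$,
\begin{equation}\label{ratio}
\varphi_i(v(x))=x_i\,\varphi_0(v(x))\qquad(x\in k^s,\ 1\le i\le s).
\end{equation}
If $\varphi_0$ were zero, then all $\varphi_i$ would be zero, since the vectors $v(x)$ span. This would give $\xi(\tau u_i)=0$ for all $\tau\in k$ and all $i$, and so $\xi=0$ by additivity. Hence $\varphi_0\ne0$.

\emph{Step 4. The degree.}
Let $\sigma_1,\dots,\sigma_e$ be the $F$-embeddings of $E$ in an algebraic closure $\overline F$. The maximal separable subextension of $E/F$ has degree $e$. If it is not all of $E$, a power of the Frobenius map embeds $E$ in it. In either case it contains a copy of $k$, so it is enough to prove $se\le\rho-1$.

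Suppose that $se>\rho-1$. Each map $\sigma_j\varphi_i$ is given by a linear form $\ell_{ij}$ in $\rho$ variables over $\overline F$, and $\ell_{0j}\ne0$. The $se$ ratios $\ell_{ij}/\ell_{0j}$ with $i\ge1$ are rational functions on a projective space of dimension $\rho-1$. They therefore satisfy a nonzero polynomial $P((Y_{ij}))$ over $\overline F$. By \eqref{ratio}, $P((\sigma_j(x_i)))=0$ whenever $\varphi_0(v(x))\ne0$. Every translate of $T^s$ contains such a point $x$. Consequently the nonzero polynomial
$$\prod_{y\in T^s}P\bigl((Y_{ij}+\sigma_j(y_i))\bigr)$$
vanishes at $(\sigma_j(x_i))$ for every $x\in k^s$.

Artin's theorem \cite[Chapter VI, Theorem 12.1]{Lang} says that additive maps from an abelian group to an infinite field which satisfy a nonzero polynomial relation also satisfy a nonzero additive one. In characteristic $p$ an additive polynomial is a linear combination of the powers $Y_{ij}^{p^a}$; in characteristic zero it is linear. Setting all but one suitable coordinate $x_i$ equal to zero, we get a nontrivial linear relation among the embeddings $x\mapsto\sigma_j(x)^{p^a}$ of $k$, or among the $\sigma_j|_k$ in characteristic zero. By the linear independence of distinct characters, two of these embeddings coincide.

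The restrictions $\sigma_j|_k$ are distinct, because $k$ generates $E$ over $F$. So the characteristic is $p>0$, and for some $j,l$ and some power $q>1$ of $p$ we have $\sigma_j(x)=\sigma_l(x)^q$ on $k$. Choose an $F$-automorphism $\psi$ of $\overline F$ with $\psi\sigma_l=\sigma_j$. It permutes $\sigma_1,\dots,\sigma_e$, so $\psi^N\sigma_l=\sigma_l$ for some $N\ge1$. Then $x^{q^N}=x$ for all $x\in k$, which is impossible in an infinite field.
\end{proof}

\begin{theorem}\label{force}
Let $S$ be a system with a solution in the infinite field $k$, and let $s,D\ge1$. There is a finite submatrix $M$ of $I_s(k)$, with a $0$ in every column, such that $\Kap_k(M)\le s+2$ and, for every field $F$,
$$\Kap_F(M)\ge\mr_F(M)\ge\min\{D,\ s\,e_S(F)+2\}.$$
\end{theorem}

\begin{proof}
For $1\le d<D$, let $\Phi_d$ say that $S$ has no solution in any extension of degree at most $(d-2)/s$. This is a first-order sentence, since an extension of given degree is described by finitely many structure constants.

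There is a finite submatrix $M_d$ of $I_s(k)$ whose minimum rank exceeds $d$ over every field satisfying $\Phi_d$. Otherwise Lemma \ref{limit} and Proposition \ref{field} would give a field satisfying $\Phi_d$ and an extension of it of degree at most $(d-2)/s$ containing a copy of $k$. That extension would contain a solution of $S$.

Choose a finite submatrix $M$ containing all the $M_d$, and add rows until every column contains a $0$. If $d=\mr_F(M)<D$, then $F$ does not satisfy $\Phi_d$, so $s\,e_S(F)+2\le d$. The statements about Kapranov rank follow from Proposition \ref{pattern}.
\end{proof}

\section{Diophantine equations and change of field}

It is well known that restriction of scalars from an extension of degree $e$ multiplies rank by at most $e$. For lifts one can do slightly better, because rows and columns may be rescaled.

\begin{proposition}\label{upper}
Let $F$ be infinite, $m\ge2$ and $e=e(k,F)<\infty$. If $\Kap_k(M)\le m$, then $\Kap_F(M)\le(m-2)e+2$.
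\end{proposition}

\begin{proof}
Write a lift over $k$ as $BC$, with inner dimension $m$. Changing entries of $B$ and $C$ by series of sufficiently high degree leaves $BC$ a lift. So we may assume that the first column of $B$ and the last row of $C$ have no zero entry. Multiplying the rows of $B$ and the columns of $C$ by series of degree $0$, we arrange that $B_{i1}=t^{a_i}$ and $C_{mj}=t^{b_j}$. We then truncate the other entries to finite sums.

Treat the coefficients in these finite sums as unknowns. The product $BC$ is a lift exactly when, in each entry $(i,j)$, the coefficients below $t^{m_{ij}}$ vanish and the coefficient of $t^{m_{ij}}$ has an inverse. These conditions form a system solvable in $k$. We may therefore take the coefficients in an extension $E$ of $F$ of degree at most $e$.

Since $F$ is infinite, some $F$-linear map $\lambda:E\to F$ is nonzero on the leading coefficient of every entry of $BC$. Applying $\lambda$ to all coefficients gives a lift over $F$, with entries
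$$t^{a_i}\lambda(C_{1j})+\lambda(B_{im})t^{b_j}+\sum_{l=2}^{m-1}\lambda(B_{il}C_{lj}).$$
Each of the first two terms is a matrix of rank at most $1$. For the others, choose a basis $(\alpha_\mu)$ of $E$ over $F$ and write $B_{il}=\sum_\mu B_{il\mu}\alpha_\mu$ with $B_{il\mu}\in K_F$. Then $\lambda(B_{il}C_{lj})=\sum_\mu B_{il\mu}\lambda(\alpha_\mu C_{lj})$, which has rank at most $e$ for each $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{upper} is the upper bound. For the lower bound apply Theorem \ref{force} with $s=m-2$, and let $S$ and $D$ vary.
\end{proof}

\begin{corollary}
For every $d\ge3$ there is a $(0,1)$-matrix $M$ with $\Kap_{\mathbb R}(M)=3$ and $\Kap_{\mathbb Q}(M)=d$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{force} with $s=1$, $D=d$, the equation $x^{d-2}=2$, and the real field $k=\mathbb Q(2^{1/(d-2)})$. It gives $\Kap_{\mathbb Q}(M)\ge d$ and $3\le\Kap_{\mathbb R}(M)\le\Kap_k(M)\le3$. Proposition \ref{upper} gives $\Kap_{\mathbb Q}(M)\le d$.
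\end{proof}

Let $\Pi_q$ be the $(0,1)$ incidence matrix of the projective plane over $\mathbb F_q$. Its Kapranov rank is $3$ over any infinite field containing $\mathbb F_q$. The next statement answers the question of Kim and Roush and its analogue in every characteristic.

\begin{corollary}\label{planes}
For every field $F$, $\Kap_F(\Pi_q)$ tends to infinity as $q$ tends to infinity through the prime powers which are nonzero in $F$.
\end{corollary}

\begin{proof}
Let $F$ have characteristic $p>0$, and suppose that $\mr_F(\Pi_q)<D$ for infinitely many $q$ prime to $p$. A nonprincipal ultraproduct $k$ of these fields $\mathbb F_q$ is an infinite field in which $px=1$ is solvable. Theorem \ref{force} gives a finite submatrix $M$ of $I_1(k)$ with $\mr_F(M)\ge D$. The occurrence of $M$ is expressed by finitely many equations and inequations. By {\L}o\'s's theorem, $M$ is a submatrix of one of these matrices $\Pi_q$, a contradiction.

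In characteristic zero a known bound is enough. Let $A$ have rank $d$ over $F$ and vanish exactly at the incidences. Its entries generate a field which embeds in $\mathbb C$, so we may take $A$ complex. For small $\varepsilon>0$, the real matrix $(\varepsilon-|A_{ij}|^2)$ has rank at most $d^2+1$, is positive at the incidences, and is negative elsewhere. Alon, Moran, and Yehudayoff \cite{AMY}, using the method of Forster \cite{For}, proved that for $q\ge3$ a real matrix with these signs has rank at least $(q+1)/\sqrt q$. Hence $d^2\ge\sqrt q-1$.
\end{proof}

In the reduction of \cite{KR}, Kapranov rank $3$ detects whether a system has a solution. The higher values of the rank measure how far one must extend the field to find one.

\begin{theorem}
There is an algorithm which, given a system $S$ and an integer $D\ge3$, produces finitely many $(0,1)$-matrices $M_1,\dots,M_N$ such that, for every infinite field $F$,
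\begin{equation}\label{degree}
\min\{D,\Kap_F(M_1),\dots,\Kap_F(M_N)\}=\min\{D,\ e_S(F)+2\}.
\end{equation}
\end{theorem}

\begin{proof}
Call a $(0,1)$-matrix $M$ admissible if it has a $0$ in every column and $\mr_F(M)\ge\min\{D,e_S(F)+2\}$ for all fields $F$. By Theorem \ref{force}, every infinite field in which $S$ is solvable satisfies one of the first-order sentences $\mr(M)\le3$, with $M$ admissible. By compactness, finitely many admissible matrices $M_1,\dots,M_N$ suffice.

For these matrices the left side of \eqref{degree} is at least the right side. Conversely, if $S$ is solvable in an extension $E$ of $F$ of degree $e$, then $\Kap_E(M_i)\le3$ for some $i$. Proposition \ref{upper} gives $\Kap_F(M_i)\le e+2$. So a list satisfying \eqref{degree} exists.

For any list of matrices with a $0$ in every column, Proposition \ref{pattern} turns \eqref{degree} into a single first-order sentence about $F$. If this sentence holds in all infinite fields, it is provable from their axioms. A search through all lists and all proofs therefore terminates.
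\end{proof}

Our proof gives no useful bound on the sizes of the matrices. In particular it does not decide whether it is NP-hard to distinguish Kapranov rank $3$ from Kapranov rank at least $D$ for every fixed $D$. The rate of growth in Corollary \ref{planes} is also undetermined; in positive characteristic we do not know whether it is at least a power of $q$. Finally, the argument uses translations and dilations of the plane, so it leaves open the case of non-Desarguesian planes over fields of positive characteristic.

\begin{thebibliography}{99}

\bibitem{AMY} N. Alon, S. Moran, and A. Yehudayoff, \emph{Sign rank versus VC dimension}, Sb. Math. \textbf{208} (2017), 1724--1757; arXiv:1503.07648.

\bibitem{BNS} L. Babai, N. Nisan, and M. Szegedy, \emph{Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs}, J. Comput. System Sci. \textbf{45} (1992), 204--232.

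\bibitem{BFHRS} A. Berman, S. Friedland, L. Hogben, U. G. Rothblum, and B. Shader, \emph{Minimum rank of matrices described by a graph or pattern over the rational, real and complex numbers}, Electron. J. Combin. \textbf{15} (2008), R25.

\bibitem{CFL} A. K. Chandra, M. L. Furst, and R. J. Lipton, \emph{Multi-party protocols}, Proc. 15th ACM Symposium on Theory of Computing, 1983, 94--99.

\bibitem{DG} L. Deaett and K. Grace, \emph{Matroid adjoints and the minimum rank of zero-nonzero matrix patterns}, arXiv:2511.02935.

\bibitem{DSS} M. Develin, F. Santos, and B. Sturmfels, \emph{On the rank of a tropical matrix}, Combinatorial and Computational Geometry, MSRI Publ. \textbf{52}, Cambridge Univ. Press, 2005, 213--242.

\bibitem{For} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

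\bibitem{GR} R. L. Graham and B. L. Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. \textbf{159} (1971), 257--292.

\bibitem{GS} A. Guterman and Ya. Shitov, \emph{Rank functions of tropical matrices}, Linear Algebra Appl. \textbf{498} (2016), 326--348.

\bibitem{HJ} A. W. Hales and R. I. Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. \textbf{106} (1963), 222--229.

\bibitem{JK} J. Kim, \emph{Residue constraints in the rank-three lifting problem for projective-plane incidence matrices}, arXiv:2605.08090.

\bibitem{KR} K. H. Kim and F. W. Roush, \emph{Kapranov rank vs. tropical rank}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2487--2494.

\bibitem{KB} S. Kopparty and K. P. S. Bhaskara Rao, \emph{The minimum rank problem: a counterexample}, arXiv:0708.1707.

\bibitem{Lang} S. Lang, \emph{Algebra}, revised third edition, Springer, New York, 2002.

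\bibitem{Sh} Ya. Shitov, \emph{A separation between tropical matrix ranks}, arXiv:1712.03071.

\bibitem{Wa} E. Walsberg, \emph{Notes on trace equivalence}, arXiv:2101.12194.

\end{thebibliography}

\end{document}
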